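\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\Advf}{\mathsf{Adv}^{\rightarrow}}
\newcommand{\Advb}{\mathsf{Adv}^{\leftrightarrow}}
\newcommand{\ket}[1]{|#1\rangle}
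\newcommand{\bra}[1]{\langle #1|}
\renewcommand{\epsilon}{\varepsilon}

\title{Quantum Luby--Rackoff at the collision bound:\\ Tight security of four Feistel rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the security of the four-round Feistel network against adaptive superposition queries.
With random round functions on $n$ bits, the best advantage with which $q \geq 2$ forward queries distinguish the network from a random permutation is $\Theta(\min\{1, q^3/2^n\})$.
Its quantum query complexity is therefore $\Theta(2^{n/3})$, and the attack of Hosoyamada and Iwata is optimal.
The best previous lower bound, due to Bhaumik, was $\Omega(2^{n/6})$.
We also show that five rounds have advantage $O(q^3/2^n)$ when inverse queries are allowed, which raises their proven security from $2^{n/4}$ to $2^{n/3}$ queries.
Both bounds follow from one theorem about three Feistel rounds protected by universal hashing.
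The proof stores the middle round function as a system of bosons and keeps its two neighbors in the Fourier basis.
A conservation law for momentum then identifies which stored values belong to the same evaluation of the cipher.
\end{abstract}

\tableofcontents

\section{Introduction}

Luby and Rackoff \cite{LR88} proved that three rounds of a Feistel network with random round functions are indistinguishable from a random permutation, and that four rounds remain so when the inverse may also be queried.
If the round functions act on a set of size $N$, then in both cases $q$ classical queries give advantage $O(q^2/N)$, the order of the probability of finding a collision in a round function.
Neither statement survives superposition queries: polynomial-time attacks were found for the first by Kuwakado and Morii \cite{KM10} and for the second by Ito et al.\ \cite{IHM19}.
What should take their place is a question going back to Zhandry \cite{Zha12}.

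Hosoyamada and Iwata \cite{HI19} gave a quantum attack on four rounds with $O(N^{1/3})$ forward queries, together with a security proof.
Bhaumik, Cogliati, Ethan, and Jha \cite{BCEJ24} found a gap in that proof and repaired it only for non-adaptive algorithms.
Carolan \cite{Car25} then proved adaptive security for seven rounds.
Very recently, Bhaumik \cite{Bha26} reached the optimal numbers of rounds, proving that four rounds withstand order $N^{1/6}$ forward queries and five rounds withstand order $N^{1/4}$ queries in both directions.
That work leaves open the number of queries needed to distinguish either network.

Here we settle that problem for four rounds and improve the bound for five.
In both cases the advantage is $O(q^3/N)$, the order of the probability that a \emph{quantum} algorithm finds a collision in a round function.
So the theorem of Luby and Rackoff holds for quantum algorithms after two changes: add one round, and replace the classical collision bound by the quantum one.

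\subsection{Masked Feistel Networks}

Throughout, $G = \FF_2^n$ and $N = 2^n$.
A \emph{block} is an element of $G^2$.

\begin{definition}[Feistel network]
For $f : G \to G$, let $\Phi_f(x, x') = (x', x + f(x'))$, a permutation of $G^2$.
The \emph{$k$-round network} is $\LR_k = \Phi_{f_k} \circ \cdots \circ \Phi_{f_1}$, where $f_1, \dots, f_k$ are independent uniformly random functions.
\end{definition}

Our analysis centers on three consecutive rounds $\Psi = \Phi_h \circ \Phi_g \circ \Phi_f$, with $f, g, h$ independent and uniform.
We reserve letters for the values that they compute: $\Psi(r, u) = (y, z)$, where
\begin{equation}
  v = r + f(u), \qquad y = u + g(v), \qquad z = v + h(y). \label{eq:core}
\end{equation}
Of the other rounds we use only that they keep an algorithm from arranging collisions in $u$ or in $y$.

\begin{definition}[Masks]
Let $(\alpha, \beta)$ be a random pair of permutations of $G^2$, independent of $(f, g, h)$.
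Write $\alpha(p) = (r(p), u(p))$ and $\beta(c) = (y(c), z(c))$.
We call $\alpha$ an \emph{$\epsilon$-universal input mask} if $\PP[u(p) = u(p')] \leq \epsilon$ for all $p \neq p'$.
We call $\beta$ an \emph{$\epsilon$-universal output mask} if $\PP[y(c) = y(c')] \leq \epsilon$ for all $c \neq c'$.
\end{definition}
\noindent
The two masks may depend on each other, and nothing is asked of $r$ or $z$.

\subsection{Quantum Query Algorithms}

A \emph{forward query} to a permutation $F$ of $G^2$ is the unitary $\ket{p, t} \mapsto \ket{p, t + F(p)}$.
An \emph{inverse query} is the same with $F^{-1}$ in place of $F$.
An algorithm alternates queries with arbitrary unitaries, and then measures to accept or reject.

\begin{definition}[Advantage]
For a random permutation $F$ of $G^2$, let $\Advf_q(F)$ be the supremum, over algorithms making $q$ forward queries, of the difference between the probabilities of accepting $F$ and of accepting a uniformly random permutation.
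Let $\Advb_q(F)$ be the same supremum over algorithms making $q$ queries in either direction, where the direction may be in superposition.
\end{definition}
\noindent
We call these the \emph{one-sided} and \emph{two-sided} settings.

\subsection{Main Results: General Theory}

\begin{theorem}[Security of masked networks]
\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $n, q \geq 1$ and $\epsilon \geq 1/N$.
\begin{enumerate}
\item If $\alpha$ is an $\epsilon$-universal input mask, then $\Advf_q(\Psi \circ \alpha) \leq C q^3 \epsilon$.
\item If also $\beta$ is an $\epsilon$-universal output mask, then $\Advb_q(\beta^{-1} \circ \Psi \circ \alpha) \leq C q^3 \epsilon$.
\end{enumerate}
\end{theorem}

The outline of the proof comes from earlier work.
Following Zhandry \cite{Zha19}, we purify the oracle so that its state is a short list of recorded values.
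We compare it with a \emph{reference oracle} that stores only input--output pairs and does not involve the masks.
A uniformly random input mask makes the whole network uniformly random, so the same comparison also handles the ideal permutation.
This device was used for random unitaries by Ma and Huang \cite{MH25} and for three masked Feistel rounds by Carolan \cite{Car25}.
Our two-sided reference oracle is Carolan's compressed permutation oracle (see also \cite{CM26}), and our one-sided reference oracle is the variant in \cite{Bha26}.
We prove everything that we need about them.

The main difficulty is that the records of $f$, $g$, and $h$ do not say which of their entries came from the same evaluation.
Bhaumik \cite{Bha26} recovers this by excluding coincidences among recorded values.
He supplements these exclusions with Fourier frequencies of the first round function for four rounds, and with a leaf-removal argument on forests for five.
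The coincidences involve three or four entries at once, and their number is what limits his bounds.

Our argument differs in three ways.
First, we take the Fourier transform of the \emph{addresses} at which $g$ has been recorded.
We make this possible by treating the entries of $g$ as bosons, which have a position and a momentum description; Bostanci, Haferkamp, Nirkhe, and Zhandry \cite{BHNZ25} used these two descriptions for a different oracle problem.
The momentum of each boson is the sum of a frequency of $f$ and a frequency of $h$, and this relation links the three records.
Second, we do not forbid all false links.
We require only that the entries can be identified one at a time in some order, which a new entry spoils with probability $O(q/N)$.
Third, we show that the error made by each query is nearly orthogonal to the states being tracked.
This gives the bound $q^3/N$ in place of its square root.

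\subsection{Main Results: Applications}

\subsubsection{Four Rounds}

\begin{theorem}[Tight bound for four rounds]
\label{thm:four}
There are absolute constants $c, C > 0$ such that, for all $n \geq 1$ and $q \geq 2$,
\[ c \min\{1, q^3/N\} \;\leq\; \Advf_q(\LR_4) \;\leq\; C \min\{1, q^3/N\}. \]
\end{theorem}
\noindent
The best previous upper bound was $O(q^3/\sqrt{N})$ \cite{Bha26}.
The lower bound uses the excess of collisions exploited in \cite{HI19}.
We include its analysis because we need the advantage at every $q$.

\subsubsection{Five Rounds}

\begin{theorem}[Bound for five rounds]
\label{thm:five}
For all $n, q \geq 1$, we have $\Advb_q(\LR_5) = O(q^3/N)$.
\end{theorem}
\noindent
The best previous bound was $O(q^2/\sqrt{N})$ \cite{Bha26}.
We have no matching attack, and the exact query complexity of five rounds remains open.

\subsubsection{Hashed Outer Rounds}

Classically, the outer rounds of the network can be replaced by hash functions \cite{NR99, PRS99}.
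Theorem~\ref{thm:main} gives the quantum counterpart.

\begin{corollary}
\label{cor:hash}
Identify $G$ with the field of $N$ elements, and let $\ell(x) = kx$ for a uniformly random $k \in G$ independent of $\Psi$.
Then $\Advf_q(\Psi \circ \Phi_\ell)$ and $\Advb_q(\Phi_\ell \circ \Psi \circ \Phi_\ell)$ are both $O(q^3/N)$.
\end{corollary}
\noindent
So three random functions and one $n$-bit hash key suffice even in the two-sided setting.

\section{Preliminaries}

\subsection{Notation}

We write $\chi_a(x) = (-1)^{\langle a, x \rangle}$, and $\one_u$ for the indicator function of $u \in G$.
The norm of an operator is its operator norm, and a \emph{contraction} has norm at most $1$.
For operators, $M_1 = M_2 + O(\eta)$ means $\|M_1 - M_2\| = O(\eta)$.
All implied constants are absolute.
We often omit tensor products with the identity.

\subsection{Second-Order Closeness}

Fix a parameter $\eta \in (0, 1)$.
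Most of our approximations have error of order $\sqrt{\eta}$, but in a nearly orthogonal direction.
The following relation keeps track of this.

\begin{definition}
For contractions $M_1, M_2$ between the same two Hilbert spaces, we write $M_1 \approx M_2$ if the operators $M_1^\dagger M_1$, $M_1^\dagger M_2$, and $M_2^\dagger M_2$ differ from one another by $O(\eta)$.
\end{definition}

\begin{proposition}[Basic properties]
\label{prop:close}
The following hold for contractions.
\begin{enumerate}
\item If $M_1 \approx M_2$, then $\|M_1 - M_2\|^2 = O(\eta)$ and $M_1^\dagger (M_1 - M_2) = O(\eta)$.
\item The relation $\approx$ is symmetric and transitive.
\item If $M_1 \approx M_2$, then $M_1 M \approx M_2 M$. If $X$ is an isometry, then $M_1 \approx M_2$ if and only if $X M_1 \approx X M_2$.
\item We have $M_1 \approx M_2$ if $M_1 = M_2 + O(\eta)$, and also if $M_2^\dagger (M_1 - M_2) = 0$ and $\|M_1 - M_2\|^2 = O(\eta)$.
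\end{enumerate}
\end{proposition}
\begin{proof}
All claims but transitivity follow by expanding products and taking adjoints.
Transitivity follows from the first claim and the identity
\[ M_1^\dagger M_3 = M_1^\dagger M_2 + M_2^\dagger M_3 - M_2^\dagger M_2 + (M_1 - M_2)^\dagger (M_3 - M_2). \qedhere \]
\end{proof}
\noindent
We use these rules a bounded number of times, so the constants remain absolute.

\subsection{Comparing Two Oracles}

An \emph{oracle system} consists of a Hilbert space, a unit vector in it called the initial state, and Hermitian unitaries $U_j$ indexed by a finite set of labels.
An algorithm has its own space, which includes a label register, and queries the system by applying $U = \sum_j \ket{j}\bra{j} \otimes U_j$.

\begin{lemma}
\label{lem:compare}
Let $(K, \omega, (V_j))$ and $(K', \omega', (U_j))$ be oracle systems with the same labels.
Suppose that $K$ has subspaces $K_{\leq 0} \subseteq K_{\leq 1} \subseteq \cdots$ with $\omega \in K_{\leq 0}$ and $V_j K_{\leq t} \subseteq K_{\leq t+1}$.
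Let $\sW : K \to K'$ be a contraction with $\sW \omega = \omega'$ such that, for every $j$,
\[ U_j \sW \approx \sW V_j \quad \text{as operators with domain } K_{\leq 2q}. \]
Then the acceptance probabilities of a $q$-query algorithm on the two systems differ by $O(q^2 \eta)$.
\end{lemma}
\begin{proof}
Let $C_t$ be the unitary that the algorithm applies after its $t$th query.
The joint states in the two experiments satisfy $\psi_t = C_t V \psi_{t-1}$ and $\xi_t = C_t U \xi_{t-1}$, with $\xi_0 = \sW \psi_0$.
Put $\Gamma = U\sW - \sW V$, which is block diagonal in the label.
For vectors $\phi, \psi$ of norm at most $1$ whose oracle parts lie in $K_{\leq 2q}$, Proposition~\ref{prop:close} gives
\begin{equation}
  \|\Gamma \psi\| = O(\sqrt{\eta}), \qquad \langle U \sW \phi, \Gamma \psi \rangle = O(\eta). \label{eq:step}
\end{equation}
Let $\sU_t = (C_q U) \cdots (C_t U)$.
Since $C_t$ commutes with $\sW$ and $U^2 = I$, telescoping gives
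\[ \Delta := \xi_q - \sW \psi_q = \sum_{t=1}^q \sU_t U \Gamma \psi_{t-1}, \]
so $\|\Delta\| = O(q\sqrt{\eta})$.

Now let $\phi$ have norm at most $1$ and oracle part in $K_{\leq q}$.
The vector $\phi_t = (V C_t^\dagger) \cdots (V C_q^\dagger) \phi$ has oracle part in $K_{\leq 2q}$, and the same telescoping gives $\|\sU_t^\dagger \sW \phi - \sW \phi_t\| = O(q\sqrt{\eta})$.
By \eqref{eq:step},
\[ \langle \sW \phi, \Delta \rangle = \sum_{t=1}^q \Big( \langle U \sW \phi_t, \Gamma \psi_{t-1} \rangle + O(q\eta) \Big) = O(q^2 \eta). \]
For any projection $M$ on the algorithm's space, taking $\phi = M \psi_q$ gives
\[ \|M \xi_q\|^2 = \|\sW M \psi_q\|^2 + 2\,\mathrm{Re} \langle \sW M \psi_q, \Delta \rangle + \|M \Delta\|^2 \leq \|M \psi_q\|^2 + O(q^2 \eta). \]
Applying this to both the accepting and the rejecting projection proves the claim.
\end{proof}

\subsection{Configurations and Their Footprints}

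We next isolate the combinatorial part of the proof.
Below, $a$ will be a frequency of $f(u)$ and $b$ a frequency of $h(y)$.

\begin{definition}[Configuration and footprint]
A \emph{configuration} is a set $E$ of \emph{entries} $(a, u, y, b) \in G^4$ whose $u$-values are distinct and whose $y$-values are distinct.
The \emph{particle} of an entry is $(a + b, u + y)$.
The \emph{footprint} of $E$ is $\tau(E) = (A, B, P)$, where $P$ is the multiset of particles of $E$ and $A, B : G \to G$ are the tables
\[ A = \sum_{(a,u,y,b) \in E} a \one_u, \qquad B = \sum_{(a,u,y,b) \in E} b \one_y. \]
\end{definition}

A footprint does not say which particle goes with which $u$-value.
However, the particle $(m, w)$ of an entry with $u$-value $u'$ obeys the conservation law
\begin{equation}
  A(u') + B(u' + w) = m. \label{eq:conserve}
\end{equation}
For $E$ with footprint $(A, B, P)$ and $w \in G$, define
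\[ \Bad(E, w) = \big\{ a' + b' \;:\; u', y' \in G,\ u' + y' = w,\ a' \in \{0, A(u')\},\ b' \in \{0, B(y')\} \big\}. \]
This set can only shrink when entries are removed from $E$.
Splitting by which of $a', b'$ vanish gives
\begin{equation}
  |\Bad(E, w)| \leq 3|E| + 1. \label{eq:bad}
\end{equation}

\begin{definition}[Pinned and decodable]
An entry $e \in E$ with particle $(m, w)$ is \emph{pinned} in $E$ if $m \notin \Bad(E \setminus \{e\}, w)$.
A configuration is \emph{decodable} if it can be emptied by repeatedly removing an entry that is pinned in what remains.
\end{definition}

\begin{lemma}[Decoding]
\label{lem:decode}
Let $E$ be a configuration with footprint $(A, B, P)$.
\begin{enumerate}
\item If $(m, w)$ is the particle of a pinned entry, then the $u$-value of that entry is the only solution $u' \in G$ of \eqref{eq:conserve}.
\item If $E$ is decodable, then so is every subset of $E$.
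\item If $E$ is decodable, then its particles are distinct, and no other configuration, decodable or not, has the same footprint.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e = (a, u, y, b)$ be pinned.
If $u' \neq u$, then $u' + w \neq y$, so removing $e$ changes neither $A(u')$ nor $B(u' + w)$.
Their sum lies in $\Bad(E \setminus \{e\}, w)$ and so is not $m$.
This proves the first claim.
The second follows from the monotonicity of $\Bad$, by removing entries in the same order.

For the third, we induct on $|E|$.
The empty case is clear.
Otherwise, choose a pinned entry $e = (a, u, y, b)$, and suppose $\tau(E') = \tau(E)$.
Some entry of $E'$ has the same particle as $e$.
By the first claim, any such entry has $u$-value $u$, hence $y$-value $y$, and hence equals $(A(u), u, y, B(y)) = e$.
So this particle occurs once, $e \in E'$, and $\tau(E' \setminus \{e\}) = \tau(E \setminus \{e\})$.
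The inductive hypothesis finishes the proof.
\end{proof}

\section{Main Security Bound}

We treat both settings together.
Write $F = \beta^{-1} \circ \Psi \circ \alpha$, where \emph{$\beta$ is the identity in the one-sided setting}.
After a Hadamard transform of the response register, a query multiplies each basis state by $\theta(F(p))$ or by $\theta(F^{-1}(c))$, for a character $\theta : G^2 \to \{\pm 1\}$.
The label of the query consists of its direction, the block $p$ or $c$, and $\theta$.

\subsection{The Reference Oracle}

In the two-sided setting, two outputs \emph{clash} if they are equal.
In the one-sided setting, they \emph{clash} if their first halves are equal.
In either setting, under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}
  y(c) = y(c') \ \text{ if $c, c'$ clash}, \qquad \PP[y(c) = y(c')] \leq \epsilon \ \text{ otherwise}. \label{eq:clash}
\end{equation}

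A \emph{database} is a set $D$ of pairs of blocks $(p, c)$ with distinct inputs $p$ and no two outputs $c$ clashing.
Let $K$ have the databases as an orthonormal basis, and let $K_{\leq t}$ be spanned by those of size at most $t$.
The initial state is $\omega = \ket{\varnothing}$.

Fix $p$.
For each database $D_0$ without input $p$, let $S_p$ exchange $\ket{D_0}$ with the normalized uniform superposition of all databases of the form $D_0 \cup \{(p, c)\}$, if there are any.
Let $S_p$ fix everything orthogonal to the exchanged vectors.
Let $\theta_p$ multiply $\ket{D}$ by $\theta(c)$ if $(p, c) \in D$, and by $1$ if $D$ has no input $p$.
The forward reference query is
\[ V_j = S_p \theta_p S_p. \]
In the two-sided setting, inverse queries are defined by exchanging inputs and outputs.
Each $V_j$ is a Hermitian unitary that maps $K_{\leq t}$ into $K_{\leq t+1}$.

\subsection{A Bosonic Purification of the Network}

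Let $\sF$ be the bosonic Fock space with modes $(v, w) \in G^2$ and annihilation operators $d_{v,w}$.
A particle in mode $(v, w)$ will stand for the record $g(v) = w$.
We have $\sF = \bigotimes_v \sF_v$, with one factor for each \emph{site} $v$, and $n_v = \sum_w d_{v,w}^\dagger d_{v,w}$ counts the particles at site $v$.
We apply these operators only to vectors with a bounded number of particles.

The part of $\sF_v$ with at most one particle is a copy of $L' = \CC\ket{\bot} \oplus \CC^G$, where $\bot$ denotes the empty site.
On $L'$ define the reflection
\[ S' = I - \ket{\delta'}\bra{\delta'}, \qquad \ket{\delta'} = \ket{\bot} - N^{-1/2} \sum_w \ket{w}. \]
It exchanges $\ket{\bot}$ with the uniform superposition.

Let $H = L^2(f, h) \otimes \sF$, where $L^2(f, h)$ is the space of functions of the uniformly random pair $(f, h)$.
Our second oracle system has space $K' = L^2(\alpha, \beta; H)$, the $H$-valued functions of the masks with squared norm $\EE \|\cdot\|^2$.
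Its initial state $\omega'$ is the constant function $1$ tensored with the vacuum.

For a forward query with label $(p, \theta)$, put $(r, u) = \alpha(p)$ and $v = r + f(u)$.
Define $\Theta$ on $L'$ by
\begin{equation}
  \Theta \ket{\bot} = \ket{\bot}, \qquad \Theta \ket{w} = \theta\big(\beta^{-1}(u + w,\ v + h(u + w))\big) \ket{w}. \label{eq:Theta}
\end{equation}
For each value of $(\alpha, \beta, f, h)$, the query $U_j$ acts on the factor $\sF_v$.
It acts as $S' \Theta S'$ on $L'$, and as the identity when the site holds two or more particles.
An inverse query with label $(c, \theta)$ is defined in the same way, using $(y, z) = \beta(c)$, the site $v = z + h(y)$, and the sign $\theta(\alpha^{-1}(v + f(y + w),\ y + w))$.

\begin{proposition}
\label{prop:exact}
Every algorithm accepts $(K', \omega', (U_j))$ with the same probability as it accepts $F$.
\end{proposition}
\begin{proof}
Change basis by applying $S'$, extended by the identity, at every site.
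The vacuum becomes the uniform superposition of all states with exactly one particle per site, which are the tables of all functions $g$.
The query $U_j$ becomes $\Theta$ at site $v$.
By \eqref{eq:core}, this is multiplication by $\theta(F(p))$ or $\theta(F^{-1}(c))$.
All operations are then diagonal in $(\alpha, \beta, f, g, h)$, so the acceptance probability is the average over these variables.
\end{proof}

States with two particles at one site never arise in this experiment.
We include them because they give $\sF$ a momentum basis.
Put $\hat d_{m,w} = N^{-1/2} \sum_v \chi_m(v) d_{v,w}$.
For a finite multiset $P$ of pairs $(m, w)$, let $\ket{P}$ be the corresponding normalized occupation state of these modes.
Then $H$ has the orthonormal basis
\[ \ket{A, B, P} = \prod_{u' \in G} \chi_{A(u')}(f(u')) \prod_{y' \in G} \chi_{B(y')}(h(y')) \otimes \ket{P}, \]
where $A$ and $B$ range over all functions from $G$ to $G$.

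\subsection{The Comparison Map}

Let $\sR$ have the configurations as an orthonormal basis, which we call the \emph{frequency basis}.
Let $\Pi$ project onto the decodable configurations.
Define $W : \sR \to H$ by
\[ W \ket{E} = \begin{cases} \ket{\tau(E)} & \text{if $E$ is decodable,} \\ 0 & \text{otherwise.} \end{cases} \]
By Lemma~\ref{lem:decode},
\begin{equation}
  W^\dagger W = \Pi, \qquad W^\dagger \ket{\tau(E)} = \Pi \ket{E} \ \text{ for every configuration } E. \label{eq:W}
\end{equation}

The space $\sR$ also has an orthonormal \emph{position basis}.
It is indexed by sets $\{(r_i, u_i, y_i, z_i)\}_{i=1}^k$ with distinct $u_i$ and distinct $y_i$, and consists of the vectors
\[ N^{-k} \sum_{a_1, b_1, \dots, a_k, b_k \in G} \ \prod_{i=1}^k \chi_{a_i}(r_i) \chi_{b_i}(z_i) \ \ket{\{(a_i, u_i, y_i, b_i)\}_{i=1}^k}. \]
Given the masks, define $J : K \to \sR$ by sending $\ket{D}$ to the position basis vector indexed by
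\[ \{(r(p), u(p), y(c), z(c)) : (p, c) \in D\} \]
if the $u$-values are distinct and the $y$-values are distinct, and to $0$ otherwise.
Since the masks are permutations, $J$ is a contraction.

When an operator depends on the masks and is applied to vectors that do not, we view it as a single operator into $L^2(\alpha, \beta; \cdot)$.
Its squared norm then includes the expectation over the masks.
With this convention, the \emph{comparison map} is
\[ \sW = W J : K \to K'. \]
It is a contraction, and $\sW \omega = \omega'$.

\subsection{Analysis of One Query}
\label{sec:one}

Fix a forward label $(p, \theta)$ and an integer $s \geq 1$.
Put $\eta = (s + 1)\epsilon$, and assume $\eta \leq 1/2$.
Note that $(s+1)/N \leq \eta$.
In this subsection, $(r, u) = \alpha(p)$ and $v = r + f(u)$ always refer to the queried input.

\subsubsection{Separating the Queried Input}

Let $L = \CC\ket{\bot} \oplus \CC^{G^2}$, and let $\ket{+} \in L$ be the normalized uniform superposition of all outputs.
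Let $K_p$ be spanned by the databases $D_0$ of size at most $s$ without input $p$.
Identify $\ket{D_0}$ with $\ket{\bot} \otimes \ket{D_0}$, and a database $\ket{D_0 \cup \{(p, c)\}}$ with $\ket{c} \otimes \ket{D_0}$.
These databases span a subspace
\[ \sK \subseteq L \otimes K_p, \]
which contains $K_{\leq s}$ and is preserved by $S_p$ and $\theta_p$.

Given the masks, write $\ket{c} \in L$ as $\ket{y, z}$, where $(y, z) = \beta(c)$.
Put $\ket{y, \hat b} = N^{-1/2} \sum_z \chi_b(z) \ket{y, z}$.
Then $L \otimes \sR$ has an orthonormal basis consisting of the vectors $\ket{\bot, E_0}$ and $\ket{y, \hat b, E_0}$.
Call such a vector \emph{fresh} if no entry of $E_0$ has $u$-value $u$ and, in the second case, no entry has $y$-value $y$.
Let $Q$ project onto the fresh vectors.
It is diagonal in both the frequency and position bases, and it commutes with $\Pi$.
Define
\[ Z = I \otimes \Pi J \quad \text{on } L \otimes K_p. \]

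The next estimate is the only use of universality.

\begin{proposition}
\label{prop:fresh}
If $\psi \in \sK$ or $\psi \in \ket{+} \otimes K_p$, then
\[ \|(I - Q) Z \psi\|^2 \leq \|(I - Q)(I \otimes J)\psi\|^2 \leq 2 s \epsilon \|\psi\|^2. \]
\end{proposition}
\begin{proof}
The first inequality holds because $\Pi$ commutes with $Q$.
For fixed masks, $I \otimes J$ sends the vectors $\ket{\bot} \otimes \ket{D_0}$ and $\ket{c} \otimes \ket{D_0}$ to distinct position basis vectors or to zero.
So it suffices to bound the probability that freshness fails.
The value $u$ occurs in $D_0$ with probability at most $s\epsilon$.
For a basis vector of $\sK$, the value $y(c)$ occurs in $D_0$ with probability at most $s\epsilon$, by \eqref{eq:clash}.
For $\ket{+} \otimes \ket{D_0}$, at most a fraction $s/N$ of the outputs have a $y$-value that occurs in $D_0$.
\end{proof}

Let $\sM$ be spanned by the fresh basis vectors with $E_0$ decodable and $|E_0| \leq s$.
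For each value of the masks, $QZ$ takes values in $\sM$.
Define an isometry $\iota : \sM \to \sR$ by
\begin{equation}
  \iota \ket{\bot, E_0} = \ket{E_0}, \qquad \iota \ket{y, \hat b, E_0} = N^{-1/2} \sum_a \chi_a(r) \ket{E_0 \cup \{(a, u, y, b)\}}. \label{eq:iota}
\end{equation}
In the position basis, $\iota$ inserts the quadruple $(r, u, y, z)$.
Because $r$ is fixed, the frequency $a$ is uniformly distributed.
This is what pins the queried entry.

Call an entry with $u$-value $u$ a \emph{$u$-entry}.
Let $\Pi^+$ project onto the configurations that are decodable once their $u$-entry, if any, is removed.
Let $\Pi^-$ project onto those among them whose $u$-entry, if any, is pinned.
Lemma~\ref{lem:decode} and the definition of decodability give $\Pi^- \leq \Pi \leq \Pi^+$, and we have $\Pi^+ \iota = \iota$.
The operator
\[ \Lambda = \iota^\dagger \Pi^- \iota \]
is diagonal in the above basis of $\sM$.
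Its entry at $\ket{\bot, E_0}$ is $1$, and its entry at $\ket{y, \hat b, E_0}$ is the fraction of $a$ with $a + b \notin \Bad(E_0, u + y)$.
By \eqref{eq:bad},
\begin{equation}
  \|(\Pi^+ - \Pi^-)\iota\|^2 = \|I - \Lambda\| \leq \frac{3s + 1}{N}. \label{eq:Lambda}
\end{equation}
Finally, put $Y = W \Pi^- \iota : \sM \to H$, so that $Y^\dagger Y = \Lambda$.

\begin{lemma}
\label{lem:split}
On $\sK$, we have $\sW \approx Y Q Z$.
\end{lemma}
\begin{proof}
Define $\rho$ on $\sK$ by sending $\ket{\bot} \otimes \ket{D_0}$ to $J\ket{D_0}$ when $u$ occurs in $D_0$, and every other basis vector to zero.
By Proposition~\ref{prop:fresh}, $\|\rho\|^2 = O(\eta)$.
The operator $J - \rho$ applies $Q(I \otimes J)$ and then inserts $(r, u, y, z)$, unless the first register is $\bot$.
Since $\Pi^+$ acts as $\Pi$ on the remaining entries,
\[ \Pi^+ J = \iota Q Z + \Pi^+ \rho. \]
Every position basis vector in the support of $\rho\psi$ contains a quadruple $(r', u, \cdot, \cdot)$.
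Here $r' \neq r$, because $p$ is not an input of $D_0$ and $\alpha$ is injective.
So $\iota^\dagger \Pi^+ \rho = \iota^\dagger \rho = 0$.
Also, by \eqref{eq:Lambda},
\[ \|(\Pi^+ - \Pi) J\| \leq \|(\Pi^+ - \Pi^-)\iota\| + \|\rho\| = O(\sqrt{\eta}). \]
Three applications of Proposition~\ref{prop:close}(4), each with an orthogonal error, now give
\[ \Pi J \approx \Pi^+ J \approx \iota Q Z \approx \Pi^- \iota Q Z. \]
The first and last operators take values in the range of $\Pi$, on which $W$ is an isometry.
Applying $W$ to them proves the claim.
\end{proof}

\subsubsection{Separating the Queried Site}

We now perform the corresponding separation in $H$.
Let $O_v$ project onto $n_v \geq 1$, and put $\bd = \sum_w \ket{w} \otimes d_{v,w}$.
These operators depend on $f$ through $v$, and $O_v \leq n_v = \bd^\dagger \bd$.
Adjoin to $L'$ a basis vector $\ket{\star}$, fixed by $S'$ and $\Theta$.
The map
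\[ X = \ket{\bot} \otimes (I - O_v) \;+\; (I - O_v)\bd \;+\; \ket{\star} \otimes \one\{n_v \geq 2\} \]
is an isometry from $H$ to $(L' \oplus \CC\ket{\star}) \otimes H$.
It moves the contents of site $v$ to a separate register whenever that site holds at most one particle.
By the definition of $U_j$,
\begin{equation}
  X U_j = S' \Theta S' X. \label{eq:XU}
\end{equation}
Since $v = r + f(u)$, we have
\begin{equation}
  d_{v,w} = N^{-1/2} \sum_m \chi_m(r) \chi_m(f(u)) \, \hat d_{m,w}. \label{eq:dvw}
\end{equation}
Hence, when $P$ has no repeated elements,
\begin{equation}
  \bd \ket{A, B, P} = N^{-1/2} \sum_{(m, w) \in P} \chi_m(r) \ket{w} \otimes \ket{A + m\one_u,\ B,\ P \setminus \{(m, w)\}}. \label{eq:d}
\end{equation}

Our candidate for $XY$ is the following map $T : \sM \to L' \otimes H$.
Writing $\tau(E_0) = (A, B, P)$, set
\begin{align*}
  T \ket{\bot, E_0} &= \ket{\bot} \otimes \ket{A, B, P}, \\
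  T \ket{y, \hat b, E_0} &= \chi_b(r) \ket{u + y} \otimes \ket{A + b\one_u,\ B + b\one_y,\ P}.
\end{align*}
This is an isometry.
Indeed, the first register of the image determines $y$, the value of the first table at $u$ is $b$, and then $\tau(E_0)$ determines $E_0$.
Undoing the Fourier transform in $b$ gives
\[ T \ket{y, z, E_0} = \ket{u + y} \otimes \sqrt{N}\, \one\{z = v + h(y)\} \, W\ket{E_0}. \]
By \eqref{eq:Theta}, $\Theta$ multiplies this vector by $\theta(\beta^{-1}(y, z))$.
So the operator $\sT = TQZ$ on $\sK$ satisfies the exact identity
\begin{equation}
  \Theta \sT = \sT \theta_p. \label{eq:phase}
\end{equation}

\begin{lemma}
\label{lem:extract}
For every value of the masks, $XY \approx T$ on $\sM$.
Consequently, $X\sW \approx \sT$ on $\sK$.
\end{lemma}
\begin{proof}
Write $\sM = \sM_0 \oplus \sM_1$, where $\sM_0$ is spanned by the vectors $\ket{\bot, E_0}$.
Subscripts $0$ and $1$ denote restrictions to these summands.
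In particular, $T_0 = \ket{\bot} \otimes Y_0$.
We first prove three estimates.

\medskip\noindent
\emph{(a) The other particles rarely occupy site $v$:} $\|O_v T\|^2 \leq \|(I \otimes \bd) T\|^2 \leq s/N$.

By \eqref{eq:d}, $(I \otimes \bd)T$ sends each basis vector of $\sM$ to a sum of at most $s$ basis vectors with coefficients $\pm N^{-1/2}$.
It suffices to show that all of the resulting basis vectors are distinct.
Given one of them, its first register determines $\bot$ or $y$.
In the latter case $b$ is the value of the second table at $y$, by freshness; in the former case put $b = 0$.
The value of the first table at $u$ is $b + m$, which determines $m$, and the second register holds $w$.
We have recovered the removed particle and $\tau(E_0)$, and hence $E_0$.

\medskip\noindent
\emph{(b) An exact overlap:} $T_1^\dagger \bd Y_1 = \Lambda_1$ and $T_1^\dagger \bd Y_0 = 0$.

Apply the adjoint of \eqref{eq:dvw} with $w = u + y$, and substitute $a = m + b$.
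This gives
\[ \bd^\dagger T \ket{y, \hat b, E_0} = N^{-1/2} \sum_a \chi_a(r)\, \kappa_a \ket{\tau(E_0 \cup \{(a, u, y, b)\})}, \]
where $\kappa_a^2$ is the multiplicity of the new particle.
By Lemma~\ref{lem:decode}, $\kappa_a = 1$ whenever the enlarged configuration is decodable.
So \eqref{eq:W} and \eqref{eq:iota} give $W^\dagger \bd^\dagger T_1 = \Pi \iota_1$.
Thus $T_1^\dagger \bd Y = \iota_1^\dagger \Pi^- \iota$, which is the claim.

\medskip\noindent
\emph{(c) Annihilation mostly removes the queried particle:} $\bd Y_1 = T_1 \Lambda_1 + R$, with $\|R\|^2 \leq s/N$.

The range of $\Pi^- \iota_1$ is supported on decodable configurations $E$ that have a pinned $u$-entry $e = (a, u, y, b)$.
In \eqref{eq:d} for $\ket{\tau(E)}$, the term that removes the particle of $e$ equals $N^{-1/2} \chi_a(r)\, T\ket{y, \hat b, E \setminus \{e\}}$.
Summing these terms with the coefficients in \eqref{eq:iota} gives $T_1 \Lambda_1$.

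There are at most $s$ other terms.
Writing $\tau(E) = (A, B, P)$, they have the form
\[ \pm N^{-1/2} \ket{w'} \otimes \ket{A + m'\one_u,\ B,\ P \setminus \{(m', w')\}}, \]
where $(m', w')$ is not the particle of $e$.
It suffices to show that this basis vector determines $E$ and $m'$.
Suppose that it also arises from $\tilde E$ and $\tilde m'$, with $\tau(\tilde E) = (\tilde A, \tilde B, \tilde P)$.
Then $\tilde B = B$, and $\tilde A = A$ away from $u$.
The particle $(m, w)$ of $e$ was not removed, so it lies in $\tilde P$.
By \eqref{eq:conserve} for $\tilde E$, there is a $u'$ with $\tilde A(u') + B(u' + w) = m$.
If $u' \neq u$, this contradicts Lemma~\ref{lem:decode}(1) for $E$.
So $u' = u$, and $\tilde A(u) = m + B(y) = A(u)$.
It follows that $\tilde m' = m'$ and $\tau(\tilde E) = \tau(E)$, and hence that $\tilde E = E$.

\medskip
We now compute the four blocks of $T^\dagger X Y$.
By (a),
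\[ T_0^\dagger X Y_0 = I - Y_0^\dagger O_v Y_0 = I + O(\eta). \]
Next,
\[ T_1^\dagger X Y = T_1^\dagger \bd Y - (O_v T_1)^\dagger (O_v \bd Y). \]
Both factors in the last term are $O(\sqrt{\eta})$.
For $O_v T_1$ and $\bd Y_0$ this is (a), and for $O_v \bd Y_1$ it follows from (a) and (c).
So (b) and \eqref{eq:Lambda} give
\[ T_1^\dagger X Y_1 = I + O(\eta), \qquad T_1^\dagger X Y_0 = O(\eta). \]
Since $T^\dagger T = I$ and $(XY)^\dagger XY = \Lambda = I + O(\eta)$, the diagonal blocks show that $\Delta_i = X Y_i - T_i$ has norm $O(\sqrt{\eta})$ for $i = 0, 1$.
Using $Y_0^\dagger Y_1 = 0$ and $T_0^\dagger T_1 = 0$, we obtain
\[ 0 = (X Y_0)^\dagger X Y_1 = T_0^\dagger X Y_1 + (T_1^\dagger X Y_0)^\dagger + \Delta_0^\dagger \Delta_1. \]
So the last block $T_0^\dagger X Y_1$ is also $O(\eta)$.
Thus $T^\dagger X Y = I + O(\eta)$, and $XY \approx T$.

These estimates are uniform in the masks, so $XYQZ \approx TQZ$.
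Lemma~\ref{lem:split} then gives the second claim.
\end{proof}

\subsubsection{Matching the Two Reflections}

\begin{lemma}
\label{lem:reflect}
On $\sK$, we have $S' \sT \approx \sT S_p$.
\end{lemma}
\begin{proof}
On $L$, let $\ket{\delta} = \ket{\bot} - \ket{+}$ and $S = I - \ket{\delta}\bra{\delta}$.
We compare both reflections with $S$.

First fix the masks.
Since $\langle + \,|\, y, \hat b \rangle = N^{-1/2} \one\{b = 0\}$, the definition of $T$ gives
\[ (\bra{\delta'} \otimes I) T = W (\bra{\delta} \otimes I) - R' \quad \text{on } \sM. \]
Here $R'$ vanishes on $\sM_0$ and on the basis vectors with $b = 0$.
For $b \neq 0$ and $\tau(E_0) = (A, B, P)$,
\[ R' \ket{y, \hat b, E_0} = N^{-1/2} \chi_b(r) \ket{A + b\one_u,\ B + b\one_y,\ P}. \]
This image determines $b$.
It leaves at most $s + 1$ choices of $y$, since $y$ lies in the support of the second table, and each choice determines $E_0$.
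So $\|R'\|^2 \leq (s+1)/N$.
The first table is nonzero at $u$ on the range of $R'$, and is zero at $u$ on the range of $W(\bra{\delta} \otimes I)$.
These ranges are therefore orthogonal, and
\begin{equation}
  T^\dagger S' T = Q S Q - R'^{\dagger} R' = QSQ + O(\eta) \quad \text{on } \sM. \label{eq:TST}
\end{equation}

Next we claim that, on $\sK$,
\begin{equation}
  S Q Z \;\approx\; S Z \;=\; Z S \;\approx\; Q Z S \;\approx\; Q Z S_p. \label{eq:chain}
\end{equation}
The equality holds because $S$ acts only on $L$ and is unchanged by relabeling the outputs.
The first two approximations follow from Propositions~\ref{prop:close} and~\ref{prop:fresh}.
For the second of these, note that $S\psi$ is the sum of a vector in $\sK$ and a vector in $\ket{+} \otimes K_p$, each of norm $O(\|\psi\|)$.

For the last approximation, let $\Pi_{\sK}$ project $L \otimes K_p$ onto $\sK$.
By \eqref{eq:clash}, a clashing output is never fresh, so $QZ = QZ\Pi_{\sK}$.
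On the block of each $D_0$, $\Pi_{\sK}$ sends $\ket{+}$ to $\lambda$ times the normalized uniform superposition of the non-clashing outputs, where $1 - s/N \leq \lambda \leq 1$.
So $\Pi_{\sK} S = S_p + O(\eta)$ on $\sK$, which proves \eqref{eq:chain}.

Finally, $T$, $S$, and $S'$ are isometries, so
\[ (S'\sT)^\dagger (S'\sT) = (SQZ)^\dagger (SQZ), \qquad (\sT S_p)^\dagger (\sT S_p) = (QZS_p)^\dagger (QZS_p). \]
By \eqref{eq:TST}, also $(S'\sT)^\dagger (\sT S_p) = (SQZ)^\dagger (QZS_p) + O(\eta)$.
The result now follows from \eqref{eq:chain}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Masked Networks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s = 2q$ and $\eta = (2q + 1)\epsilon$.
We may assume $\eta \leq 1/2$, since otherwise the bound is trivial.
For a forward label $j$, combine \eqref{eq:XU}, \eqref{eq:phase}, and Lemmas~\ref{lem:extract} and~\ref{lem:reflect}.
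On $\sK$, they give
\[ X U_j \sW = S' \Theta S' X \sW \approx S' \Theta S' \sT \approx S' \Theta \sT S_p = S' \sT \theta_p S_p \approx \sT S_p \theta_p S_p \approx X \sW V_j. \]
Since $X$ is an isometry and $K_{\leq 2q} \subseteq \sK$, we have $U_j \sW \approx \sW V_j$ on $K_{\leq 2q}$.

In the two-sided setting, the equations \eqref{eq:core}, the hypotheses on the masks, and the definitions of databases, decodability, and $\sW$ are all unchanged by the exchange
\[ (p, r, u, a, f, A) \longleftrightarrow (c, z, y, b, h, B). \]
This exchange swaps forward and inverse queries in both oracle systems.
So the same conclusion holds for inverse labels.

By Lemma~\ref{lem:compare} and Proposition~\ref{prop:exact}, a $q$-query algorithm accepts $F$ and the reference oracle with probabilities that differ by $O(q^2 \eta) = O(q^3 \epsilon)$.

The reference oracle does not depend on the law of the masks, so we may apply this conclusion a second time.
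Take $\alpha$ to be a uniformly random permutation.
In the two-sided setting, take $\beta$ to be an independent uniformly random permutation.
These masks have collision probability $(N - 1)/(N^2 - 1) \leq \epsilon$, and they make $F$ a uniformly random permutation.
The triangle inequality completes the proof.
\end{proof}

\section{Applications}

\subsection{Single Rounds as Masks}

\begin{proposition}
\label{prop:round}
Let $\ell : G \to G$ be a random function such that $\ell(x) + \ell(x')$ is uniform whenever $x \neq x'$.
Then $\Phi_\ell$ is a $1/N$-universal input mask, and $\Phi_\ell^{-1}$ is a $1/N$-universal output mask.
\end{proposition}
\begin{proof}
For $\alpha = \Phi_\ell$, we have $u(x, x') = x + \ell(x')$.
Distinct blocks with the same second half never have the same $u$-value.
Blocks with different second halves do so with probability $1/N$.
For $\beta = \Phi_\ell^{-1}$, we have $y(x, x') = x' + \ell(x)$, and the same argument applies.
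\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}: Four Rounds}

For the lower bound we use the standard analysis of Grover search \cite{BBHT98}.
If a fraction $\mu = \sin^2 \vartheta$ of a set is marked, with $\vartheta \in [0, \pi/2]$, then $i$ iterations return a marked element with probability $\sin^2((2i + 1)\vartheta)$.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The upper bound follows from Theorem~\ref{thm:main}(1) and Proposition~\ref{prop:round}, with $\alpha = \Phi_{f_1}$.

For the lower bound, let $\varphi(x)$ be $x$ plus the first half of $F(x, 0)$.
When $F$ is a uniformly random permutation, two distinct points have the same image under $\varphi$ with probability $N/(N^2 - 1)$.
When $F = \LR_4$,
\[ \varphi(x) = f_1(0) + f_3(f_2(x + f_1(0))), \]
which has the law of $f_3 \circ f_2$.
Two distinct points then collide with probability $2/N - 1/N^2$.
This is strictly larger for every $N \geq 2$, so two classical queries settle the finitely many cases $N < 256$.

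Now let $N \geq 256$, and let $k$ be the largest odd integer with
\[ k \leq \min\{q/2,\ (N/200)^{1/3}\}. \]
Then $k$ is at least a third of this minimum.
We run a shortened form of the collision search of \cite{BHT98}.
Query $\varphi$ at $k$ fixed points, and mark each of the other $N - k$ points that collides with one of them.
Run $(k - 1)/2$ Grover iterations on those points, at a cost of two queries each.
Check the result with one more query, and accept if it is marked.
This uses $2k \leq q$ queries.

Let $\mu$ be the marked fraction.
We have $\sqrt{\mu} \leq \vartheta \leq \frac{\pi}{2}\sqrt{\mu}$ and $\sin^2 t \geq t^2 - t^4/3$, so
\begin{equation}
  k^2 \mu - 3 k^4 \mu^2 \leq \sin^2(k\vartheta) \leq k^2 \mu. \label{eq:grover}
\end{equation}
By the union bound, a uniformly random permutation is accepted with probability at most $k^3 N/(N^2 - 1)$.

For $f_3 \circ f_2$, consider $t$ distinct points divided into $t - 2$ groups, and the event that each group has a single image.
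The function $f_2$ induces a given partition of the points into $i$ parts with probability at most $N^{-(t - i)}$.
The event then requires $f_3$ to be constant on each of at most $t - 2$ prescribed classes of the $i$ resulting values.
This has probability at most $N^{-(i - t + 2)}$.
So each partition contributes at most $N^{-2}$, and the event has probability at most $5/N^2$ for $t = 3$ and at most $15/N^2$ for $t = 4$.
The Bonferroni inequality and the union bound give
\[ \EE \mu \geq k \Big( \frac{2}{N} - \frac{1}{N^2} \Big) - \frac{5k^2}{2N^2}, \qquad \EE \mu^2 \leq \frac{2k}{N(N - k)} + \frac{15 k^2}{N^2} \leq \frac{19 k^2}{N^2}. \]
By \eqref{eq:grover} and $k^3 \leq N/200$, the advantage is at least
\[ \frac{k^3}{N} \Big( 2 - \frac{1}{N} - \frac{5k}{2N} - \frac{57 k^3}{N} - \frac{N^2}{N^2 - 1} \Big) \geq \frac{k^3}{2N}. \]
By the choice of $k$, this is $\Omega(\min\{1, q^3/N\})$.
\end{proof}

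\subsection{Proofs of Theorem~\ref{thm:five} and Corollary~\ref{cor:hash}: Five Rounds and Hashing}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We have $\LR_5 = \beta^{-1} \circ \Psi \circ \alpha$ with $\alpha = \Phi_{f_1}$, $(f, g, h) = (f_2, f_3, f_4)$, and $\beta = \Phi_{f_5}^{-1}$.
Apply Proposition~\ref{prop:round} and Theorem~\ref{thm:main}(2) with $\epsilon = 1/N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hash}]
For $x \neq x'$, the element $k(x + x')$ is uniform, so Proposition~\ref{prop:round} applies to $\ell$.
Theorem~\ref{thm:main} allows the two masks to be dependent.
We may therefore take $\alpha = \Phi_\ell$ in both of its parts, and $\beta = \Phi_\ell^{-1}$ in the second.
\end{proof}

\end{document}
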